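\documentclass[12pt, oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,left=2cm,top=3cm,right=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\scal}{scal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\newcommand{\f}{\mathcal{F}}
\newcommand{\metric}{\mathrm{g}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
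\newcommand{\dirs}{{\Uparrow}}

\begin{document}

\title{Transverse diameter rigidity for Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete Riemannian foliations with transverse sectional curvature at least $1$ and transverse diameter at least $\pi/2$. Either the leaf space is the quotient of a sphere by a linear action and, in codimension at least $3$, the foliation develops to a fibration over a twisted sphere; or its lift to the universal cover is transversely isometric to the Cayley plane or to a Riemannian foliation of a unit sphere. The manifold need not be compact and the foliation need not be Killing. In particular, we extend the diameter rigidity theorem of Gromoll--Grove and Wilking to orbifolds. We also prove the transverse quarter-pinched sphere theorem under weak, pointwise pinching.
\end{abstract}

\maketitle
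\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A foliation $\f$ of a manifold $M$ is Riemannian when its local leaf spaces carry Riemannian metrics that agree on overlaps. The resulting transverse geometry includes that of manifolds and orbifolds, but it also allows non-closed leaves. For complete foliations, Molino's theory \cite{molino} describes the partition $\overline{\f}$ into leaf closures, and $M/\overline{\f}$ is a metric space. A basic problem is to decide which curvature conditions make $\f$ \emph{developable}, so that its lift $\hat{\f}$ to the universal cover $\hat M$ is given by the fibers of a submersion, and to identify the exceptions.

Let us recall the situation for a complete manifold with $\sec\geq1$. If its diameter exceeds $\pi/2$, it is a twisted sphere, by Grove and Shiohama \cite{GS}. If its diameter equals $\pi/2$, it is a twisted sphere or it is locally isometric to a compact rank one symmetric space, by Gromoll and Grove \cite{GG} and Wilking \cite{wilking}. Caramello and Neubauer \cite[Theorem A]{CN} obtained a transverse version of the first result. For a Killing foliation of codimension $q$ of a compact manifold, with $\sec_\f>1$ and $\diam_\intercal(\f)>\pi/2$, they show that $M/\overline{\f}$ is homeomorphic to the quotient of a finite quotient of $\Sph^q$ by a continuous torus action. This was extended to infinitesimally polar singular Killing foliations in \cite[Theorem 6.10]{CS}. These proofs deform $\f$ into a closed foliation, and they do not reach the diameter $\pi/2$. We work with $\f$ itself and treat the whole range.

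\begin{thmx}[Theorem \ref{thm: main}]\label{thmA}
Let $\f$ be a complete Riemannian foliation of codimension $q\geq2$ of a connected manifold $M$, with $\sec_\f\geq1$ and $\diam_\intercal(\f)\geq\pi/2$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $M$ is obtained by gluing tubular neighborhoods of two closed leaves by a foliated diffeomorphism. If $\Gamma<\mathrm{O}(q)<\mathrm{O}(q+1)$ is the holonomy group of one of them, then
\[M/\f\cong\Sph^q/\Gamma\qquad\text{and}\qquad M/\overline{\f}\cong\Sph^q/\overline{\Gamma}.\]
If $q\geq3$, the leaves of $\hat{\f}$ are the fibers of a bundle $\hat M\to\Sigma^q$ over a twisted sphere, and the action of $\pi_1(M)$ on $\Sigma^q$ is topologically conjugate to a linear action on $\Sph^q$ with image $\Gamma$.
\item $\diam_\intercal(\f)=\pi/2$, and $\hat{\f}$ is transversely isometric to one of the following:
\begin{enumerate}[(1)]
\item the foliation by points of the unit sphere $\Sph^q$, or of the Cayley plane $\mathbb{OP}^2$ with its symmetric metric of diameter $\pi/2$;
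\item a weighted Hopf flow $t\mapsto\operatorname{diag}(e^{i\lambda_0t},\dots,e^{i\lambda_nt})$, $\lambda_j>0$, on the unit sphere $\Sph^{q+1}$, where $q=2n$;
\item the orbit foliation of a reducible, locally free, linear action of $\SU$ on the unit sphere $\Sph^{q+3}$.
\end{enumerate}
\end{enumerate}
\end{thmx}

Every model in (b) satisfies the hypotheses: use O'Neill's formula and note that, in (2) and (3), orthogonal invariant subspheres are at distance $\pi/2$. The restriction $q\geq3$ in (a) is necessary. Indeed, an irrational weighted Hopf flow on $\Sph^3$ has $\sec_\f>1$, so after rescaling it satisfies both hypotheses strictly, but it is not developable. According to the recent preprint \cite{exotic}, the twisted sphere in (a) can be exotic, already for foliations by points. Theorem \ref{thmA} appears to be new also for closed foliations, where it gives the following.

\begin{corx}[Corollary \ref{cor: orbifolds}]\label{corB}
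Let $\mathcal{O}$ be a compact, connected, effective Riemannian orbifold of dimension $q\geq3$ with $\pi_1^{\mathrm{orb}}(\mathcal{O})=1$, $\sec\geq1$ and $\diam\geq\pi/2$. Then $\mathcal O$ is a twisted sphere, or it is isometric to $\mathbb{OP}^2$ or to a weighted projective space $\Sph^{q+1}/\Sph^1$ or $\Sph^{q+3}/\SU$ defined by a reducible, almost free, linear action.
\end{corx}

Weighted projective spaces also occur in the classification, up to diffeomorphism, of positively curved fixed point homogeneous orbifolds \cite{NW}. Chen and Grove \cite{CG} proved diameter rigidity for submetries, including Riemannian foliations, under the different assumption that the \emph{ambient} manifold has $\sec\geq1$. That assumption lets them apply \cite{GG} to $M$. Here only the transverse curvature is controlled.

From \cite{GG} we take the pair of dual convex sets, the Riemannian foliations of their normal spheres, and the idea of producing these foliations by a topological obstruction. Our version of the obstruction is a degree argument for holonomy orbits, similar in spirit to \cite{GW}. The remaining steps for manifolds rely on the dual sets being rank one symmetric spaces. This fails here: a dual set can be the quotient of $\Sph^7$ by an irreducible action of $\SU$. The main new step is Proposition \ref{prop: harmonic}, which recovers the metric from a scalar differential inequality, modeled on Wilking's transversal Jacobi equation \cite{wilking2}. We also use the classification of Riemannian foliations of round spheres \cite{GG2,wilking,LW}.

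Our last result concerns pinching. By \cite[Theorem C]{CN}, a complete Riemannian foliation with $q\geq3$ and $1/4<\sec_\f<1$ develops to a submersion onto $\Sph^q$, and it is conjectured there that $1/4<\sec_\f\leq1$ suffices. Combining that theorem with the Ricci flow arguments of Brendle and Schoen \cite{BS1,BS2}, we allow the pinching to be both weak and pointwise.

\begin{thmx}[Theorem \ref{thm: pinching}]\label{thmC}
Let $\f$ be a complete Riemannian foliation of codimension $q\geq3$ of a connected manifold, with $\inf\sec_\f>0$. Suppose that $\sec_\f(\sigma)\leq4\sec_\f(\sigma')$ for any two transverse planes at the same point. Then $\hat{\f}$ is given by the fibers of a bundle over $\Sph^q$, or of a Riemannian submersion onto $\mathbb{CP}^{q/2}$, $\mathbb{HP}^{q/4}$ or $\mathbb{OP}^2$ with a symmetric metric.
\end{thmx}

In every even codimension $q\geq4$ the constant $4$ is optimal, as irrational weighted Hopf flows with almost equal weights show.

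\section{Preliminaries}\label{sec: preliminaries}

We fix the notation and collect the tools needed later, referring to \cite{molino} for the general theory. Throughout, $\f$ is a Riemannian foliation of codimension $q\geq2$ of a connected manifold $M$, and $\metric$ is a complete bundle-like metric. The symbol $\cong$ denotes a homeomorphism. A \emph{twisted sphere} is a manifold obtained by gluing two discs by a diffeomorphism of their boundaries.

A \emph{local quotient} is the base of a Riemannian submersion, defined on an open subset of $M$, whose fibers are the plaques. Two foliations are \emph{transversely isometric} if their holonomy pseudogroups are equivalent through local isometries. We identify the normal bundle $\nu\f$ with $T\f^\perp$ and call its vectors \emph{horizontal}. The Levi-Civita connections of the local quotients induce a connection $\nabla$ on $\nu\f$. Parallel transport, curvature and Jacobi fields always refer to $\nabla$. We write $R(x,y,z,w)=\ip{R(x,y)z}{w}$, so that sectional curvatures are given by $R(x,y,y,x)$.

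Let $S\f$ be the unit sphere bundle of $\nu\f$, and let $\gamma_v$ be the horizontal geodesic with initial vector $v\in S\f$. Parallel transport along the leaves defines a foliation $\f^1$ of $S\f$. The geodesic flow preserves $\f^1$, since it projects to the geodesic flows of the local quotients. Hence, if $Z\subset M$ is closed and saturated, the distance function $d_Z$ is constant on leaf closures. For $x\notin Z$, let $\dirs_xZ\subset S_x\f$ be the set of initial vectors of minimal geodesics from $x$ to $Z$. The union of these sets is closed in $S\f|_{M\setminus Z}$ and saturated for $\f^1$.

The transverse diameter $\diam_\intercal(\f)$ equals the diameter of $M/\overline{\f}$ \cite[Proposition 3.1]{CN}. If $\inf\sec_\f>0$, this space is compact \cite{hebda}, and consequently every closed saturated submanifold has a tubular neighborhood of constant radius.

A horizontal geodesic segment $\gamma$ lies in an immersed transversal $T_\gamma$, obtained by exponentiating the short horizontal vectors normal to a slight extension of $\gamma$. With the transverse metric, $T_\gamma$ is a Riemannian manifold, locally isometric to the local quotients. In it $\gamma$ is a geodesic and every $d_Z$ is $1$-Lipschitz. Thus a comparison argument that only involves curves close to one minimal geodesic applies to $\f$ without change. In particular, Hessian comparison with support functions, followed by the first variation formula and Sturm comparison, gives the following.

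\begin{lemma}\label{lem: comparison}
Suppose that $\sec_\f\geq1$ and $\diam_\intercal(\f)\leq\pi/2$. Let $Z$ be closed and saturated and let $w\in S_x\f$. Then $f(s)=\cos d_Z(\gamma_w(s))$ satisfies $f''+f\geq0$ in the barrier sense. If $\alpha=d_Z(x)>0$ and $u\in\dirs_xZ$, then
\[f(s)\geq\cos\alpha\cos s+\ip{u}{w}\sin\alpha\sin s,\qquad 0\leq s\leq\pi.\]
\end{lemma}

Next we construct gradient-like fields whose flows preserve $\f$.

\begin{lemma}\label{lem: fields}
Suppose that $M/\overline{\f}$ is compact and let $\Omega$ be the complement of a closed saturated set. Let $D\subset\nu\f|_\Omega$ be closed, bounded and invariant under parallel transport along the leaves, with nonempty convex fibers not containing $0$. Then there is a horizontal foliate field $Y$ on $\Omega$ with $\ip{Y}{D}>0$. For any such field, $|Y|$ is bounded and $\ip{Y}{D}$ is bounded away from zero on every closed saturated subset of $M$ contained in $\Omega$.
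\end{lemma}

\begin{proof}
Let $\mathcal W$ be Molino's basic manifold, the space of leaf closures in the orthonormal frame bundle of $\nu\f$. The group $\mathrm{O}(q)$ acts on it with quotient $M/\overline{\f}$, so $\mathcal W$ is compact. Horizontal foliate fields on $\Omega$ correspond to equivariant maps $\mathcal W_\Omega\to\R^q$, where $\mathcal W_\Omega$ is the part lying over $\Omega$. Likewise, $D$ corresponds to a closed invariant subset of $\mathcal W_\Omega\times\R^q$. Each fiber of this subset lies in an open half-space, which also contains the nearby fibers. A partition of unity and an average over $\mathrm{O}(q)$ give $Y$. The bounds follow by compactness.
\end{proof}

The next proposition adapts the classical continuation of local isometries. We call a local quotient \emph{analytic} if its metric is real analytic in normal coordinates.

\begin{proposition}\label{prop: continuation}
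Let $\f_1,\f_2$ be complete Riemannian foliations of simply connected manifolds $M_1,M_2$, and let $Z\subset M_1$ be a possibly empty, closed, saturated submanifold whose components have codimension at least $2$. Suppose that all local quotients of $\f_1|_{M_1\setminus Z}$ and of $\f_2$ are analytic, and that one of the former is isometric to one of the latter. Then $\f_1$ and $\f_2$ are transversely isometric.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the set of linear isometries $\nu_{x_1}\f_1\to\nu_{x_2}\f_2$ that are differentials of isometries between local quotients. It is a manifold, with charts given by the fiber products $U_1\times_TU_2$ of foliated charts over a common local quotient $T$. The projections $s_j\colon\mathcal I\to M_j$ are submersions, and $s_1^*\f_1=s_2^*\f_2$ as Riemannian foliations.

Fix $I_0\in\mathcal I$ with $x_1\notin Z$. For a piecewise smooth path $c$ starting at $x_1$, there is a unique horizontal path $\bar c$ starting at $x_2$ with $\bar c'(t)=I_t(c'(t)^\perp)$, where $I_t$ is obtained from $I_0$ by parallel transport along $c$ and $\bar c$. It exists for all $t$ by completeness. We say that $I_t$ is obtained by \emph{rolling}.

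Suppose that $c$ avoids $Z$. The condition $I_t\in\mathcal I$ is open in $t$. It is also closed, because between analytic metrics it amounts to preserving all the tensors $\nabla^jR$ \cite[Chapter VI, Theorem 7.2]{KN}. So it holds for all $t$. Every path starting at $x_1$ is a piecewise $C^1$ limit of paths avoiding $Z$, hence every isometry obtained from $I_0$ by rolling preserves $R$. Appending geodesics to $c$ and applying Cartan's theorem on the local determination of a metric by its curvature \cite{CE}, we conclude that all these isometries belong to $\mathcal I$.

In particular all local quotients of $\f_1$ are analytic. The same argument now applies to any initial element of $\mathcal I$, and with the two foliations interchanged. So rolling defines complete Ehresmann connections for $s_1$ and $s_2$, and a component of $\mathcal I$ is a fiber bundle over each $M_j$. The fibers are connected because $M_j$ is simply connected. Finally, pulling back by a surjective submersion with connected fibers does not change the holonomy pseudogroup, up to equivalence.
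\end{proof}

If $\f_2$ is a foliation by points, the conclusion says that $\f_1$ is given by the fibers of a Riemannian submersion onto $M_2$. This submersion is a fiber bundle, by completeness.

We finish with the foliations of round spheres.

\begin{theorem}[\cite{GG2,wilking,LW}]\label{thm: LW}
A Riemannian foliation $\mathcal V$ of the unit sphere $\Sph^n$ with leaves of dimension $0<k<n$ is congruent to the orbit foliation of a locally free linear action of $\R$ or $\SU$, or to the Hopf fibration $\Sph^{15}\to\Sph^8(1/2)$.
\end{theorem}

In particular, the antipodal map preserves $\mathcal V$. We denote its O'Neill tensor by $\mathcal A_XY=\frac12[X,Y]^{\mathrm{vert}}$, and we call $v\in\Sph^n$ \emph{generic} if $\mathcal A_X$ maps onto $T_v\mathcal V$ for some horizontal vector $X$ at $v$.

\begin{lemma}\label{lem: spheres}
Generic points are dense. The Lie algebra of Killing fields tangent to $\mathcal V$ is that of the acting group if $k\in\{1,3\}$, and it is zero if $k=7$.
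\end{lemma}

\begin{proof}
For the Hopf fibration, $\mathcal A_X$ is onto for all $X\neq0$. Otherwise let $\mathfrak g$ be the Lie algebra of the acting group, whose nonzero elements are invertible matrices. For $\xi\in\mathfrak g$ we have $\ip{\mathcal A_XY}{\xi v}=-\ip{Y}{\xi X}$ and $\ip{\xi X}{v}=0$. Hence, for $X\neq0$, the map $\mathcal A_X$ is onto if $\mathfrak gX\cap\mathfrak gv=0$. This always holds when $k=1$. Let $k=3$. If the representation is reducible, take $v$ and $X$ in orthogonal invariant subspaces. If it is irreducible, it is $\mathrm{Sym}^{2m-1}\mathbb C^2$ with $m\geq2$, and we take a highest and a lowest weight vector. In both cases $X$ is horizontal at $v$ and $\mathfrak gX\perp\mathfrak gv$. Density follows by analyticity.

Let $\xi$ be a Killing field tangent to $\mathcal V$ and let $X$ be a basic horizontal field. Then $[\xi,X]$ is both vertical and horizontal, so it vanishes. If $\xi$ vanishes at a generic point, its flow fixes the values there of all such fields and of their brackets. These span the tangent space, so $\xi=0$. The algebra in question therefore has dimension at most $k$, which settles the cases $k=1,3$. For $k=7$ it is a $\mathrm{Spin}(9)$-submodule of $\mathfrak{so}(16)$ of dimension at most $7$, so $\mathrm{Spin}(9)$ acts trivially on it. It is zero because the spin representation is of real type.
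\end{proof}

\section{Transverse diameter and dual sets}\label{sec: dual}

In this section and the next two, $\f$ satisfies the hypotheses of Theorem \ref{thmA}. After multiplying $\metric$ by a constant at most $1$, we assume that
\[\sec_\f\geq1\qquad\text{and}\qquad\diam_\intercal(\f)=\pi/2.\]
If the original diameter exceeded $\pi/2$, we now have $\sec_\f>1$.

For $Z$ closed and saturated, put $Z^*=\{d_Z=\pi/2\}$. Choose a leaf closure $Z_0$ with $Z_0^*\neq\emptyset$ and define the \emph{dual sets} $B=Z_0^*$ and $A=B^*$. Since $Z_0\subset A$, we also have $B=A^*$. By Lemma \ref{lem: comparison}, a horizontal geodesic of length less than $\pi$ with endpoints in $A$ stays in $A$. Thus $A$ is connected, and its images in the local quotients are closed and locally convex. The same holds for $B$.

We apply the structure theory of convex sets \cite[\S1]{CGr} in the local quotients. It shows that $A$ has a transverse dimension $a$ and a closed saturated boundary $\partial A$, and that $A\setminus\partial A$ is a submanifold which is totally geodesic in the local quotients. The tangent cone $K_xA\subset\nu_x\f$ is a closed convex cone of dimension $a$, and it is a linear subspace exactly when $x\notin\partial A$. If $a=0$, then $A$ is a closed leaf. We write $b$ for the transverse dimension of $B$.

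\begin{lemma}\label{lem: angle}
Let $Z\subset A$ and $Z'\subset B$ be nonempty, closed and saturated, and let $x\notin Z\cup Z'$. Then $\ip{u}{w}\leq0$ for all $u\in\dirs_xZ$ and $w\in\dirs_xZ'$. The inequality is strict if $Z=A$ and $Z'=B$.
\end{lemma}

\begin{proof}
Put $\alpha=d_Z(x)$ and $\beta=d_{Z'}(x)$. Lemma \ref{lem: comparison} with $s=\beta$ gives $\ip{u}{w}\leq-\cot\alpha\cot\beta$. We have $\alpha,\beta\leq\pi/2$, and both inequalities are strict when $Z=A$ and $Z'=B$.
\end{proof}

\begin{lemma}\label{lem: soul}
If $a=0$ or $\partial A\neq\emptyset$, there is a closed leaf $L_A\subset A$ such that $0\notin\conv\dirs_xL_A$ for all $x\in A\setminus L_A$.
\end{lemma}

\begin{proof}
If $a=0$, take $L_A=A$. Otherwise consider $\varphi=d_{\partial A}|_A$. By \cite[Theorem 1.10]{CGr} and the positivity of the curvature, $\varphi$ is concave along horizontal geodesics in $A$, and it is not constant on any nontrivial one in $A\setminus\partial A$. The proof of that theorem only varies a minimal geodesic $\gamma$ to the boundary, so it applies in $T_\gamma$. It follows that no two maximum points of $\varphi$ are joined by a nontrivial horizontal geodesic of length less than $\pi$. Hence the maximum set is a single closed leaf $L_A$.

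Let $x\in A\setminus L_A$. By concavity, $\varphi$ has positive derivative in every direction $u\in\dirs_xL_A$. If $x\notin\partial A$, the first variation formula gives $\ip{u}{u'}<0$ for any fixed $u'\in\dirs_x\partial A$. If $x\in\partial A$, then $u$ lies in the relative interior of $K_xA$, which is not a linear subspace. In both cases $\dirs_xL_A$ lies in an open half-space.
\end{proof}

Let us now consider dual sets without boundary. Define
\[C_A=\{v\in S\f|_A\mid\gamma_v(\pi/2)\in B\},\qquad C_B=\{w\in S\f|_B\mid\gamma_w(\pi/2)\in A\}.\]
These sets are closed and saturated. They are exchanged by the involution $\tau(v)=-\gamma_v'(\pi/2)$ of $S\f$, which preserves $\f^1$. By the first variation formula, $\ip{v}{K_pA}\leq0$ for every $v\in C_A$ based at $p$, and similarly for $B$. When $\partial B=\emptyset$, the normal bundle $\nu B\subset\nu\f|_B$ is parallel along $B$, and its unit sphere bundle $\nu^1B$ contains $C_B$. The following is the transverse form of a rigidity statement used in \cite{GG}.

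\begin{lemma}\label{lem: parallel}
Suppose that $\partial B=\emptyset$ and let $w\in C_B$ be based at $y$.
\begin{enumerate}[(i)]
\item If $E$ is parallel along $\gamma_w|_{[0,\pi/2]}$ and $E(0)\in K_yB$, then $R(E,\gamma_w')\gamma_w'=E$.
\item If $w(s)$ is the parallel transport of $w$ along a path in $B$, then $w(s)\in C_B$ and the path $s\mapsto\gamma_{w(s)}(\pi/2)$ lies in a leaf.
\end{enumerate}
The same holds with $A$ and $B$ interchanged.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_w$, assume $|E|=1$ and work in $T_\gamma$. For small $s>0$ put
\[\sigma_s(t)=\exp_{\gamma(t)}\big(r_s(t)E(t)\big),\qquad\tan r_s(t)=\tan s\cos t,\qquad0\leq t\leq\pi/2.\]
In the unit sphere this formula gives a geodesic of length $\pi/2$. Let $J_t$ be the Jacobi field along $r\mapsto\exp(rE(t))$ with $J_t(0)=\gamma'(t)$ and $J_t'(0)=0$. Then $|\sigma_s'|^2=r_s'^2+|J_t(r_s)|^2$, and $|J_t(r)|\leq\cos r$ by Rauch's second comparison theorem \cite{CE}. So $\sigma_s$ has length at most $\pi/2$. It joins $B$ to $A$, hence it is a minimal geodesic up to parametrization, and $|J_t(r_s(t))|=\cos r_s(t)$ for all $t$.

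By the equality case, $J_t(r)$ is $\cos r$ times a parallel field on $[0,r_s(t)]$. Thus $\sec(\gamma',E)=1$. Since $1$ is a lower bound for the curvature, this gives (i). Moreover $r_s'(0)=0$, so the initial direction of $\sigma_s$ is the parallel transport of $w$ along $r\mapsto\exp(rE(0))$. Hence $C_B$ is invariant under parallel transport along horizontal geodesics of $B$. It is closed and saturated, so approximation by broken geodesics in the local quotients gives its invariance along all paths in $B$. Finally, by (i), the variation $\gamma_{w(s)}$ has a Jacobi field of the form $\cos t\,E(t)$. This vanishes at $t=\pi/2$, so the endpoints move along a leaf.
\end{proof}

\begin{proposition}\label{prop: dichotomy}
If $\partial B=\emptyset$ and $b>0$, then $\partial A=\emptyset$, $C_A=\nu^1A$ and $C_B=\nu^1B$. Every point of $M$ then lies on a geodesic of length $\pi/2$ from $A$ to $B$.
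\end{proposition}

\begin{proof}
By Lemma \ref{lem: angle}, we can apply Lemma \ref{lem: fields} to $D_x=\conv\dirs_xB$ on $M\setminus(A\cup B)$. Using a basic cutoff function, we arrange that $Y=-\operatorname{grad}d_B$ near $B$. The flow of $Y$ carries every point of $M\setminus A$ into a small tube around $B$. Following it by the projection of the tube, we obtain a retraction $r\colon M\setminus A\to B$.

Fix $p\in A$ and $v_0\in C_A$ based at $p$. Let $\mathcal Q\subset\nu^1B$ be the closure of the set of parallel translates of $\tau(v_0)$ along paths in $B$. It is a smooth subbundle, whose fiber is an orbit of the closure of the holonomy group of $\nu B$. By Lemma \ref{lem: parallel}, $\tau(\mathcal Q)$ is a closed saturated submanifold of $S\f$, contained in $C_A$ and lying over the leaf closure $\overline{\f(p)}$. Its projection has closed saturated image, so it is onto $\overline{\f(p)}$. Choose a regular value $p'$ of this projection, and let $F$ be the fiber over $p'$. Then $F$ is a nonempty closed manifold. We claim that
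\[e\colon F\to B,\qquad e(v)=\gamma_v(\pi/2),\]
is not null-homotopic.

To see this, let $v\in F$ and let $c$ be a smooth path in $B$ starting at $e(v)$. Transport $\tau(v)$ along $c$ to obtain $w(s)\in\mathcal Q$. By Lemma \ref{lem: parallel}, the base points of the vectors $\tau(w(s))$ form a path in the leaf of $p'$. Transporting $\tau(w(s))$ back along this path, we get a vector $v(s)\in F$ in the same leaf of $\f^1$. Thus $v(0)=v$, and $e(v(s))$ lies in the leaf of $c(s)$. For small $s$ these two points lie in the same plaque, which shows that $e$ is transverse to $\f|_B$. As $b>0$, the preimage under $e$ of any leaf has measure zero in $F$.

The path $v(s)$ depends continuously on $v$ and $c$. A smooth null-homotopy of $e$ would therefore give a homotopy from the identity of $F$ to a map with values in the preimage of one leaf. This is impossible, since the identity has degree $1$ modulo $2$ on each component. The claim follows.

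Now let $K^\circ=\{v\in S_{p'}\f\mid\ip{v}{K_{p'}A}\leq0\}$, which contains $F$. By convexity, $\gamma_v(\pi/4)\notin A$ for $v\in K^\circ$. The maps $v\mapsto r(\gamma_v(t))$, $\pi/4\leq t\leq\pi/2$, show that $e$ is homotopic to a map that extends to $K^\circ$. Consequently the inclusion $F\to K^\circ$ is not null-homotopic. If $p'\in\partial A$, then $K^\circ$ is the set of unit vectors of a convex cone that is not a linear subspace, so it is contractible. Hence $p'\notin\partial A$, and $K^\circ$ is the sphere $\nu^1_{p'}A$. A proper subset of a sphere contracts in it, so $F=\nu^1_{p'}A$. Since $\partial A$ and $C_A$ are closed and saturated, both conclusions pass from $p'$ to $p$. Thus $\partial A=\emptyset$ and $C_A=\nu^1A$.

Every point lies on a minimal geodesic issuing normally from $A$, and we have just shown that this geodesic reaches $B$ at time $\pi/2$. Apply this to $\gamma_w(\varepsilon)$, where $w\in\nu^1B$ and $\varepsilon$ is small. There is only one minimal geodesic from this point to $B$, so $w\in C_B$.
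\end{proof}

\section{Transverse diameter sphere theorem}\label{sec: sphere}

We first treat the case in which Proposition \ref{prop: dichotomy} applies to neither dual set.

\begin{theorem}[Transverse diameter sphere theorem]\label{thm: sphere}
Suppose that each of $A$ and $B$ is a leaf or has nonempty boundary. Then alternative (a) of Theorem \ref{thmA} holds. This is always the case when the original transverse diameter exceeds $\pi/2$.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma \ref{lem: parallel}(i): a dual set without boundary and of positive transverse dimension produces a plane of curvature $1$.

Let $L_A\subset A$ and $L_B\subset B$ be the leaves given by Lemma \ref{lem: soul}. On $\Omega=M\setminus(L_A\cup L_B)$ define
\[D^A_x=d_A(x)\conv\dirs_xA+2d_{L_A}(x)\conv\dirs_xL_A,\]
where the first summand is $\{0\}$ if $x\in A$. Define $D^B_x$ in the same way. By Lemma \ref{lem: angle}, $\ip{D^A_x}{D^B_x}\leq0$, so the only possible common element of these sets is $0$. If $x\notin A\cup B$, any $w\in\dirs_xB$ satisfies $\ip{w}{D^A_x}<0$, hence $0\notin D^A_x$. By Lemma \ref{lem: soul}, we also have $0\notin D^A_x$ for $x\in A\setminus L_A$, and $0\notin D^B_x$ for $x\in B\setminus L_B$. Thus
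\[D_x=\{w-u\mid w\in D^B_x,\ u\in D^A_x\}\]
never contains $0$, and Lemma \ref{lem: fields} gives a horizontal foliate field $Y$ with $\ip{Y}{D}>0$.

Near $L_A$ the set $\dirs_xL_A$ consists of one vector $u_0$. For $u\in D^A_x$ and $w\in D^B_x$,
\[\ip{-u_0}{w-u}\geq\ip{u_0}{u}\geq2d_{L_A}(x)-d_A(x)>0.\]
A symmetric estimate holds near $L_B$. Using basic cutoff functions, we may therefore assume that $Y=\operatorname{grad}d_{L_A}$ near $L_A$ and $Y=-\operatorname{grad}d_{L_B}$ near $L_B$.

By the first variation formula, the right derivative along $Y$ of the bounded Lipschitz function
\[d_A^2+2d_{L_A}^2-d_B^2-2d_{L_B}^2\]
belongs to $2\ip{Y}{D_x}$. It is thus bounded below by a positive constant outside two small tubes around $L_A$ and $L_B$. Every flow line crosses the region between these tubes in finite time, from the first tube to the second, and the crossing time is a smooth basic function. So this region is a foliated collar. Absorbing it into the first tube, we write $M=M_A\cup M_B$, where
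\[M_A=\hat L_A\times_{\pi_1(L_A)}\mathbb D^q,\qquad M_B=\hat L_B\times_{\pi_1(L_B)}\mathbb D^q\]
are the flat disc bundles defined by the holonomy representations, glued by a foliated diffeomorphism of their boundaries.

Let $\Gamma<\mathrm O(q)$ be the holonomy group of $L_A$. The leaf space of $\Omega$ is $(\Sph^{q-1}/\Gamma)\times(0,1)$, and the tubes form neighborhood bases of $L_A$ and $L_B$ in $M/\f$. Therefore $M/\f\cong\Sph^q/\Gamma$. Identifying points with the same closure gives $M/\overline{\f}\cong\Sph^q/\overline{\Gamma}$.

Let $q\geq3$. The inclusions of the common boundary into $M_A$ and $M_B$ induce isomorphisms of fundamental groups. By van Kampen's theorem,
\[\hat M=(\hat L_A\times\mathbb D^q)\cup(\hat L_B\times\mathbb D^q).\]
The gluing map preserves the leaves, so it induces a diffeomorphism $\phi$ of $\Sph^{q-1}$, which intertwines the two holonomy representations of $\pi_1(M)$. Hence $\hat{\f}$ is given by a bundle over $\Sigma^q=\mathbb D^q\cup_\phi\mathbb D^q$. The identity on the first disc and the radial extension of $\phi^{-1}$ on the second define an equivariant homeomorphism $\Sigma^q\to\Sph^q$.
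\end{proof}

\section{Transverse diameter rigidity theorem}\label{sec: rigidity}

Interchanging $A$ and $B$ if necessary, it remains to consider the case $\partial B=\emptyset$, $b>0$. We assume this until Theorem \ref{thm: main}, so that Proposition \ref{prop: dichotomy} applies and $\tau$ identifies $\nu^1A$ with $\nu^1B$.

Let $U$ be a small ball in a local quotient of $A$. The unit normal bundle $N=\nu^1U$ is a local quotient of $\nu^1A$. It fibers over $U$, with the unit normal spheres $S_p$ of $A$ as fibers. Through $\tau$ it also submerges locally onto local quotients of $B$, and the fibers are then open subsets of the unit normal spheres $S_y$ of $B$. A tangent vector to $N$ at $v$ corresponds to a Jacobi field along $\gamma_v$, normal to $\gamma_v$, which is tangent to $A$ at $t=0$ and to $B$ at $t=\pi/2$. There are three distinguished distributions on $N$:
\begin{itemize}
\item the horizontal distribution $E_A$ of the normal connection of $A$, whose Jacobi fields are $\cos t\,E(t)$, with $E$ parallel and $E(0)$ tangent to $A$;
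\item the horizontal distribution $E_B$ of the normal connection of $B$, whose Jacobi fields are $\sin t\,E(t)$, with $E$ parallel and $E(\pi/2)$ tangent to $B$;
\item the distribution $V$ of Jacobi fields vanishing at both $0$ and $\pi/2$.
\end{itemize}
The first two descriptions come from Lemma \ref{lem: parallel}. They show that $TN=E_A\oplus E_B\oplus V$, that $E_B\oplus V$ is tangent to the spheres $S_p$, and that $E_A\oplus V$ is tangent to the spheres $S_y$. In particular these two sums are integrable.

If $E$ is one of the parallel fields above and $J$ is a Jacobi field, then $\ip{J}{E}''+\ip{J}{E}=0$. Hence $V$ is orthogonal to $E_A$ and $E_B$ for all $t$. The last two are orthogonal because $J'(0)$ is normal to $A$ for all $J\in TN$. So the local quotients of $M\setminus(A\cup B)$ are locally isometric to $(0,\pi/2)\times N$ with the metric
\begin{equation}\label{eq: metric}
dt^2+\cos^2t\,\metric_A+\sin^2t\,\metric_B+\h_t.
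\end{equation}
Here $\metric_A$ and $\metric_B$ are the transverse metrics of $A$ and $B$, lifted to $E_A$ and $E_B$, and $\h_t$ is a metric on $V$. The round metrics of $S_p$ and $S_y$ are given by $|J'(0)|^2$ and $|J'(\pi/2)|^2$. They are therefore $\metric_B+\h^0$ and $\metric_A+\h^1$, where
\[\h^0=\lim_{t\to0}\frac{\h_t}{\sin^2t},\qquad\h^1=\lim_{t\to\pi/2}\frac{\h_t}{\cos^2t}.\]

It follows that $V$ is tangent to a Riemannian foliation $\mathcal V_p$ of the unit sphere $S_p$, of codimension $b$ and dimension $k=q-1-a-b$. Likewise $V$ defines a Riemannian foliation $\mathcal V_y$ of $S_y$, of codimension $a$. By Theorem \ref{thm: LW}, $k\in\{0,1,3,7\}$.

Suppose that $k>0$, and let us determine $\h_t$. Fix $v\in S_p$. The Jacobi fields of $V$ span a parallel subbundle along $\gamma_v$, which we identify with $V_v$ by parallel transport. Let $J(t)$ be the Jacobi tensor on it with $J(0)=0$ and $J'(0)=\mathrm{Id}$. Then $\h^0(\xi,\xi)=|\xi|^2$ and $\h_t(\xi,\xi)=|J(t)\xi|^2$. For $0<t<\pi/2$ define symmetric operators on $V_v$ by
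\[P=\cot t\,\mathrm{Id}-J'J^{-1},\qquad Q=R(\cdot,\gamma_v')\gamma_v'-\mathrm{Id}.\]
The Riccati equation reads
\begin{equation}\label{eq: riccati}
P'=Q-2\cot t\,P+P^2.
\end{equation}

\begin{lemma}\label{lem: curvature}
Let $v$ be generic for $\mathcal V_p$, let $\xi,\zeta\in V_v$ and put $\omega=J(t)\xi/\sin t$. Then
\[\ip{Q\zeta}{\zeta}+6\ip{P\omega}{\zeta}+3\big(|\xi|^2-|\omega|^2\big)\geq0.\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the O'Neill tensor of $\mathcal V_p$. Choose $X,Y\in E_B$ at $v$, with $X$ a unit vector and $Y\perp X$, such that $\mathcal A_XY=\sin t\,\xi$. Extend them to basic fields and put $e_1=X/\sin t$, $e_2=Y/\sin t$. The hypersurface $N_t=\{t\}\times N$ admits local Riemannian submersions onto $(B,\sin^2t\,\metric_B)$, with horizontal distribution $E_B$. Since $E_B\oplus V$ is integrable, their O'Neill tensor on $(e_1,e_2)$ lies in $V$ and equals $\omega$.

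Let $\tilde R$ be $R$ minus the curvature tensor of constant curvature $1$. O'Neill's formula for $S_p$ shows that the curvature tensor of $\metric_B$ takes the value $|e_2|^2+3\sin^2t\,|\xi|^2$ on $(X,Y,Y,X)$. O'Neill's formula for $N_t$ and the Gauss equation then give
\begin{equation}\label{eq: gauss}
\tilde R(e_1,e_2,e_2,e_1)=\frac{|e_2|^2}{\sin^2t}+3|\xi|^2-3|\omega|^2-\cot^2t\,|e_2|^2-|e_2|^2=3\big(|\xi|^2-|\omega|^2\big).
\end{equation}

Write the shape operator $\nabla\partial_t$ of $N_t$ as $\cot t\,\mathrm{Id}-\tilde P$. Then $\tilde P$ is symmetric, vanishes on $E_B$ and equals $P$ on $V$. With the connection of $N_t$, the Codazzi equation is
\[R(z_1,z_2)\partial_t=(\nabla_{z_2}\tilde P)z_1-(\nabla_{z_1}\tilde P)z_2.\]
For $i=1,2$ we have $(\nabla_z\tilde P)e_i=-\tilde P\nabla_ze_i$. The $V$-components of $\nabla_{e_1}e_2$ and $\nabla_{e_2}e_1$ are $\omega$ and $-\omega$. Using also the symmetry of $\nabla_z\tilde P$, we obtain
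\begin{equation}\label{eq: codazzi}
R(e_1,e_2,\partial_t,\zeta)=2\ip{P\omega}{\zeta},\qquad R(e_2,\zeta,\partial_t,e_1)=-\ip{P\omega}{\zeta}.
\end{equation}
The four vectors $\partial_t,e_1,e_2,\zeta$ are mutually orthogonal, so \eqref{eq: codazzi} also holds for $\tilde R$.

The polynomial
\[\varepsilon\longmapsto\tilde R(\partial_t+\varepsilon e_2,\ e_1+\varepsilon\zeta,\ e_1+\varepsilon\zeta,\ \partial_t+\varepsilon e_2)\]
is nonnegative because $\sec_\f\geq1$, and it vanishes at $0$ by Lemma \ref{lem: parallel}(i). So its coefficient of $\varepsilon^2$ is nonnegative. This coefficient is
\[\tilde R(\partial_t,\zeta,\zeta,\partial_t)+\tilde R(e_2,e_1,e_1,e_2)+2\tilde R(e_2,e_1,\zeta,\partial_t)+2\tilde R(e_2,\zeta,e_1,\partial_t).\]
Substituting \eqref{eq: gauss} and \eqref{eq: codazzi} gives the result.
\end{proof}

\begin{proposition}\label{prop: harmonic}
The dual metrics on $V^*$ satisfy
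\[\h_t^{-1}=(\sin^2t\,\h^0)^{-1}+(\cos^2t\,\h^1)^{-1}.\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem: spheres} and continuity, it suffices to consider a generic $v$. The antipodal map preserves $\mathcal V_p$, so $-v$ is generic too and $V_{-v}=V_v$. Hence $J(t)$ is defined on $[-\pi/2,\pi/2]$. It vanishes at the endpoints, with invertible derivative there, and it is invertible for $0<|t|<\pi/2$. Fix a unit vector $\xi\in V_v$, write $J^{-*}$ for the inverse of the adjoint of $J$, and put
\[\theta(t)=|J(t)^{-*}\xi|^2-\frac1{\sin^2t}.\]
For $t>0$, this is the value of $\h_t^{-1}-(\sin^2t\,\h^0)^{-1}$ on the covector $\ip{\xi}{\cdot}$. Since $J(t)=t\,\mathrm{Id}+O(t^3)$, the function $\theta$ is smooth on $(-\pi/2,\pi/2)$. Moreover $\cos^2t\,\theta(t)$ extends smoothly, with positive values, to $t=\pm\pi/2$. We claim that
\begin{equation}\label{eq: sturm}
\rho''+\rho\leq0\quad\text{on }\{\theta>0\},\qquad\text{where }\rho=\theta^{-1/2}.
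\end{equation}

By continuity, and by replacing $v$ with $-v$, it is enough to check this for $t>0$. Put
\[\zeta=\sin t\,J^{-*}\xi,\qquad\delta=|\zeta|^2-1=\sin^2t\,\theta,\qquad m=\ip{P\zeta}{\zeta}.\]
Then $\zeta'=P\zeta$ and $\delta'=2m$. By \eqref{eq: riccati},
\[m'+2\cot t\,m=\ip{Q\zeta}{\zeta}+3|P\zeta|^2.\]
Apply Lemma \ref{lem: curvature} to $\lambda\xi$ and $\zeta$, where $\lambda\in\R$. The vector $\omega=\lambda J\xi/\sin t$ satisfies $\ip{\omega}{\zeta}=\lambda$. Completing the square and using the Cauchy--Schwarz inequality, we find
\[\ip{Q\zeta}{\zeta}+3|P\zeta|^2\geq3|\omega-P\zeta|^2-3\lambda^2\geq\frac{3(\lambda-m)^2}{1+\delta}-3\lambda^2.\]
For $\lambda=-m/\delta$ the right-hand side equals $3m^2/\delta$. On the other hand, $\rho=\delta^{-1/2}\sin t$ satisfies $\rho'/\rho=\cot t-m/\delta$, and therefore
\[\frac{\rho''}{\rho}+1=-\frac1\delta\left(m'+2\cot t\,m-\frac{3m^2}{\delta}\right)\leq0.\]
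This proves \eqref{eq: sturm}.

On each component of $\{\theta>0\}$ the function $\rho$ is positive and concave, hence bounded. So $\theta$ cannot tend to $0$ at an endpoint of a component. As $\theta>0$ near $\pi/2$, it follows that $\theta>0$ on all of $(-\pi/2,\pi/2)$. The function $\rho'\cos t+\rho\sin t$ is nonincreasing by \eqref{eq: sturm}, and it tends to $0$ at both ends. It therefore vanishes, which means that $\cos^2t\,\theta(t)$ is constant. Letting $t\to\pi/2$, we see that this constant is the value of $(\h^1)^{-1}$ on $\ip{\xi}{\cdot}$.
\end{proof}

We can now identify the local geometry, for all values of $k$.

\begin{proposition}\label{prop: models}
Near each point, the metric \eqref{eq: metric} is isometric to a local quotient of one of the models in alternative (b) of Theorem \ref{thmA}. If $k=0$, it has constant curvature $1$.
\end{proposition}

\begin{proof}
If $k=0$, then $N$ is locally a product, and $\metric_A$ and $\metric_B$ are locally the metrics of unit spheres. So \eqref{eq: metric} is a spherical join and has constant curvature $1$.

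Let $k>0$, and let $\mathfrak g_p\subset\mathfrak{so}(\nu_pA)$ be the algebra of Killing fields tangent to $\mathcal V_p$. The flow of the $E_A$-lift of a vector field on $U$ is parallel transport in $\nu U$. It preserves the integrable distribution $E_A\oplus V$, being tangent to it, and it preserves $E_B\oplus V$. Hence it preserves $V$, and the algebras $\mathfrak g_p$ form a parallel subbundle of $\mathfrak{so}(\nu U)$. The curvature of $\nu U$ is given by the components along $S_p$ of brackets of such lifts. These components lie in $V$, so the curvature takes values in $\mathfrak g_p$.

Suppose that $k=7$. Then $\mathfrak g_p=0$ for all $p$ by Lemma \ref{lem: spheres}, so $E_A$ is integrable. If $a>0$, this contradicts the density of generic points for $\mathcal V_y$. Hence $a=0$ and $N=\Sph^{15}$, with the Hopf fibration. Transport along $E_B$ is parallel transport in $\nu B$, so it preserves $\h^1$. Thus $\h^1$ is invariant under the holonomy group of the Hopf fibration, which acts on a fiber $\Sph^7$ as $\mathrm{SO}(8)$. It follows that $\h^1$ is a constant multiple of $\h^0$. Both have curvature $1$ on the fibers, so $\h^1=\h^0$. By Proposition \ref{prop: harmonic}, the metric \eqref{eq: metric} is
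\[dt^2+\sin^2t\,\metric_B+\sin^2t\cos^2t\,\h^0,\]
which is the metric of $\mathbb{OP}^2$ in polar coordinates.

Suppose now that $k\in\{1,3\}$. Fix $p\in U$ and let $G<\mathrm{SO}(\nu_pA)$ be the connected Lie subgroup with algebra $\mathfrak g_p$. By the Ambrose--Singer theorem, $G$ contains the holonomy group of $\nu U$. So the isometries $\nu_pA\to\nu_{p'}A$, $p'\in U$, obtained by composing an element of $G$ with a parallel transport form a principal $G$-bundle $\mathcal P\to U$ with a connection. Consider
\[\mu\colon\mathcal P\times S_p\to N,\qquad\mu(u,v)=u(v).\]
For fixed $u$ this is an isometry $S_p\to S_{p'}$ that preserves $V$ and $E_B$. For fixed $v$, the map $\mu_v=\mu(\cdot,v)$ sends the horizontal and vertical spaces of $\mathcal P$ isomorphically onto $E_A$ and $V$. It is thus locally a diffeomorphism onto an open subset of a sphere $S_y$. Let $\hat\metric_v=\mu_v^*(\metric_A+\h^1)$ be the pullback of the round metric.

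We claim that $\hat\metric_v$ does not depend on $v$. Let $v(s)$ be a short curve in $S_p$ tangent to $E_B$. As $u$ varies in a small open set, the curves $s\mapsto u(v(s))$ are tangent to $E_B$ and lie over one and the same curve of $B$. Hence $\mu_{v(s)}$ is locally the composition of $\mu_{v(0)}$ with parallel transport in $\nu B$, which is an isometry. So the smooth map $v\mapsto\hat\metric_v$ is annihilated by the fields tangent to $E_B$, and then also by their brackets. Its differential vanishes at the generic points, which are dense, and the claim follows. Write $\hat\metric=\hat\metric_v$. This metric is $G$-invariant, because $\mu_v(ug)=\mu_{gv}(u)$.

Endow $(0,\pi/2)\times\mathcal P\times S_p$ with the metric
\[dt^2+\cos^2t\,\hat\metric+\sin^2t\,(\metric_B+\h^0),\]
which is locally that of the unit sphere of $\nu_yB\oplus\nu_pA$. The differential of $\mathrm{id}\times\mu$ maps the horizontal spaces of $\mathcal P$ and $S_p$ isometrically onto the summands $E_A$ and $E_B$ of \eqref{eq: metric}. It maps their vertical spaces isometrically onto $(V,\cos^2t\,\h^1)$ and $(V,\sin^2t\,\h^0)$. The quotient metric induced by the sum of two isomorphisms is dual to the sum of the two dual metrics. By Proposition \ref{prop: harmonic}, $\mathrm{id}\times\mu$ is therefore a Riemannian submersion onto \eqref{eq: metric}. Its fibers are the orbits of the action $g\cdot(t,u,v)=(t,ug^{-1},gv)$.

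Finally, identify an open subset of $\mathcal P$ isometrically with one of $S_y$, by means of $\mu_v$. The Killing fields of the $G$-action extend to $S_y$ and define a representation of $\mathfrak g_p$ on $\nu_yB$. If $a>0$, these fields are tangent to $\mathcal V_y$ on an open set, hence everywhere by analyticity. By Lemma \ref{lem: spheres} they generate the locally free action that defines $\mathcal V_y$. If $a=0$, we have a linear action of $\R$ on $\Sph^1$, or of $\SU$ on $\Sph^3$, with an open orbit, and this is again locally free. Hence the diagonal action on the unit sphere of $\nu_yB\oplus\nu_pA$, which has dimension $q+k$, is reducible and locally free. It is a model of type (2) or (3).
\end{proof}

\begin{theorem}[Transverse diameter rigidity theorem]\label{thm: main}
Every complete Riemannian foliation of codimension $q\geq2$ of a connected manifold, with $\sec_\f\geq1$ and $\diam_\intercal(\f)\geq\pi/2$, satisfies alternative (a) or alternative (b) of Theorem \ref{thmA}.
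\end{theorem}

\begin{proof}
If Theorem \ref{thm: sphere} applies, then (a) holds. Otherwise the original diameter is $\pi/2$, no rescaling took place, and we are in the situation of this section. If $k=0$, then $\sec_\f\equiv1$ by Proposition \ref{prop: models} and continuity. Proposition \ref{prop: continuation}, with $Z=\emptyset$, shows that $\hat{\f}$ is transversely isometric to $\Sph^q$. If $k>0$, then $A$ and $B$ have codimensions $b+k+1\geq2$ and $a+k+1\geq2$. By Proposition \ref{prop: models}, the local quotients outside $A\cup B$ are analytic and locally isometric to those of a model. We conclude by Proposition \ref{prop: continuation}, taking for $Z$ the preimage of $A\cup B$ in $\hat M$.
\end{proof}

\begin{corollary}\label{cor: orbifolds}
An orbifold $\mathcal O$ as in Corollary \ref{corB} is a twisted sphere, or it is isometric to $\mathbb{OP}^2$ or to the quotient of a unit sphere by a reducible, almost free, linear action of $\Sph^1$ or $\SU$.
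\end{corollary}

\begin{proof}
The orbifold $\mathcal O$ is orientable, and it is the leaf orbifold of the foliation $\f$ of its oriented orthonormal frame bundle by $\mathrm{SO}(q)$-orbits. The leaves of $\hat{\f}$ are $\mathrm{Spin}(q)$-orbits. Their orbifold covers $\mathcal O$, so it equals $\mathcal O$. Now apply Theorem \ref{thm: main}. In case (2) the leaves must be closed, so the flow is a circle action.
\end{proof}

\section{Transverse quarter-pinched sphere theorem}\label{sec: pinching}

For Theorem \ref{thmC} we use the transverse Ricci flow, which is a family of transverse metrics solving the Ricci flow equation on each local quotient. On a compact simply connected manifold it exists for a short time and is unique \cite{LMR,BHV}. A basic function attains its maximum on such a manifold, and it then has a local maximum on a local quotient. Therefore Hamilton's maximum principle for tensors and the global derivative estimates hold with their usual proofs, and so does the blow-up of the curvature at a finite maximal time (see \cite{brendle}).

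For $q\geq4$, an orthonormal four-frame and $\lambda,\mu\in[-1,1]$, put
\[I_{\lambda,\mu}=R_{1331}+\lambda^2R_{1441}+\mu^2R_{2332}+\lambda^2\mu^2R_{2442}+2\lambda\mu R_{1234}.\]
We need three results of Brendle and Schoen.
\begin{enumerate}[(I)]
\item Weak pointwise quarter-pinching implies that all $I_{\lambda,\mu}\geq0$, and the flow preserves this condition \cite{BS1}.
\item Under this condition, at each positive time and for fixed $\lambda,\mu$, the set of frames with $I_{\lambda,\mu}=0$ is invariant under parallel transport \cite[Proposition 9]{BS2}.
\item If all $I_{\lambda,\mu}>0$ at some time, then for each $\eta>0$ there is $C_\eta$ such that $|\mathring R|\leq\eta\scal+C_\eta$ from then on, where $\mathring R$ is $R$ minus its constant curvature part \cite{BS1}. For $q=3$ this holds when $\sec>0$ \cite{hamilton}.
\end{enumerate}
Statements (I) and (III) follow from the maximum principle, applied to convex sets invariant under Hamilton's ordinary differential equation. Statement (II) follows from Bony's maximum principle, which is local. So all three hold for the transverse flow.

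\begin{theorem}[Transverse quarter-pinched sphere theorem]\label{thm: pinching}
Let $\f$ be a complete Riemannian foliation of codimension $q\geq3$ of a connected manifold, with $\inf\sec_\f>0$ and weakly, pointwise quarter-pinched transverse curvature. Then $\hat{\f}$ is given by a bundle over $\Sph^q$, or by a Riemannian submersion onto a simply connected compact rank one symmetric space.
\end{theorem}

\begin{proof}
The holonomy pseudogroup of $\hat{\f}$ is complete and simply connected, and its space of orbit closures is compact. By \cite[Theorem 3.7]{HS}, it is equivalent to that of a Riemannian foliation of a compact simply connected manifold; this reduction is the one used in \cite{CN}. We may thus assume that $M$ is compact and simply connected. Let $\metric(t)$ be the maximal transverse Ricci flow starting at the given metric.

Suppose first that $q\geq4$ and that, for every small $t>0$, some $I_{\lambda,\mu}$ vanishes on some frame. By (I) and (II), it then vanishes on a frame at every point. Fix a ball $T$ in a local quotient. If $(T,\metric(t))$ had holonomy $\mathrm{SO}(q)$, then $I_{\lambda,\mu}$ would vanish on a whole orbit of frames. This is impossible, since its average over the orbit is a positive multiple of the scalar curvature. For small $t$ the sectional curvature is positive, so the holonomy is irreducible and the metric is not Ricci flat. By Berger's holonomy theorem, $(T,\metric(t))$ is locally symmetric, K\"ahler, or quaternionic K\"ahler with $q\geq8$. Letting $t\to0$ along a subsequence, we see that the same holds for $(T,\metric(0))$.

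In the last two cases, average the curvature tensor at a point over $\mathrm U(q/2)$ or $\mathrm{Sp}(q/4)\mathrm{Sp}(1)$. The result is $cR_0$, where $c>0$ and $R_0$ is the curvature tensor of the corresponding projective space, with $1\leq\sec\leq4$. So the complex lines of the compatible complex structures have mean curvature value $4c$, and the totally real planes have mean value $c$. By the pinching assumption, all those complex lines have curvature exactly $4c$. The tensor $R-cR_0$ is of K\"ahler type, and in the quaternionic case of hyperk\"ahler type \cite{salamon}. Its holomorphic sectional curvatures vanish, so $R=cR_0$. By Schur's lemma $c$ is constant. Thus $\metric(0)$ is locally symmetric in all cases. It has positive curvature, and Proposition \ref{prop: continuation} gives a Riemannian submersion onto a compact rank one symmetric space.

In the remaining cases (III) applies. The scalar curvature is positive, so the flow has a finite maximal time. Choose $(x_i,t_i)$ such that
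\[K_i=|R|(x_i,t_i)=\max_{M\times[0,t_i]}|R|\longrightarrow\infty,\]
and put $\metric_i=K_i\metric(t_i)$. For these metrics $\nabla^2R$ is uniformly bounded, and $\mathring R\to0$ uniformly by (III). Interpolation along horizontal geodesics gives $\nabla\mathring R\to0$. Since $q\geq3$, the contracted Bianchi identity gives $d\scal\to0$ uniformly. Hence the sectional curvatures converge to a constant $c>0$, uniformly on the tubes of any fixed transverse radius around $\overline{\f(x_i)}$. By Myers' argument, the tube of radius $2\pi/\sqrt c$ is all of $M$ for large $i$. A multiple of $\metric_i$ then satisfies $1/4<\sec_\f<1$, and \cite[Theorem C]{CN} shows that $\f$ is given by a submersion onto $\Sph^q$. This submersion is a fiber bundle, by completeness.
\end{proof}

\end{document}
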